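\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short deterministic proof of Przyby{\l}o's bound\\
on neighbour sum distinguishing colourings,\\
with a polylogarithmic error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Przyby{\l}o proved that every graph of large maximum degree $\Delta$ has a proper total colouring and, if it has no isolated edge, a proper edge colouring, with colours at most $\Delta+95\sqrt\Delta$, in which adjacent vertices have different sums of colours. We give a short proof that uses Euler tours and greedy choices in place of probability. The same proof reduces the error term to $O(\log^4\Delta)$.
\end{abstract}

\section{Introduction}

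Graphs are finite and simple, and colours are positive integers. In an edge colouring, the \emph{sum} $s(v)$ of a vertex $v$ is the sum of the colours of the edges at $v$. In a total colouring, $s(v)$ also includes the colour of $v$. An edge $uv$ is a \emph{conflict} if $s(u)=s(v)$. Let $\chi'_\Sigma(G)$ be the least $k$ such that $G$ has a proper edge colouring from $\{1,\dots,k\}$ with no conflict, and define $\chi''_\Sigma(G)$ in the same way for proper total colourings. As usual, $\chi$, $\chi'$ and $\chi''$ denote the chromatic number, chromatic index and total chromatic number, and $\Delta$ is the maximum degree.

\paragraph{Previous results.}
Flandrin, Marczyk, Przyby{\l}o, Sacl\'e and Wo\'zniak \cite{FMPSW} conjectured that $\chi'_\Sigma\le\Delta+2$ for connected graphs other than $K_2$ and $C_5$. Pil\'sniak and Wo\'zniak \cite{PW} conjectured that $\chi''_\Sigma\le\Delta+3$ for all graphs. Bounds of the form $(1+o(1))\Delta$ were proved by Przyby{\l}o \cite{P15,Ptotal} and by Loeb, Przyby{\l}o and Tang \cite{LPT}. To our knowledge, the best general bounds so far, and the simplest proof of any asymptotically optimal bound, are those of \cite{P17}.

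\begin{theorem}[Przyby{\l}o \cite{P17}]\label{thm:old}
If $\Delta=\Delta(G)$ is sufficiently large, then $\chi''_\Sigma(G)\le\Delta+95\sqrt\Delta$. If in addition $G$ has no isolated edge, then $\chi'_\Sigma(G)\le\Delta+95\sqrt\Delta$.
\end{theorem}

When neighbours need only have different \emph{sets} of edge colours, $\Delta+O(1)$ colours suffice \cite{Hatami,JL}. Joret and Lochet \cite{JL} remark that those proofs do not seem to adapt to sums.

\paragraph{What is new.}
We give a simpler proof of Theorem~\ref{thm:old}, and it establishes more.

\begin{theorem}\label{thm:new}
Let $G$ have maximum degree $\Delta\ge2^{50}$, and let $\ell=\lfloor\log_2\Delta\rfloor$.
\begin{enumerate}
\item[\rm(a)] $\chi''_\Sigma(G)\le\chi''(G)+400\ell^4$.
\item[\rm(b)] If $G$ has no isolated edge, then $\chi'_\Sigma(G)\le\Delta+401\ell^4$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:new} quotes only the existence of Euler tours and Vizing's theorem $\chi'\le\Delta+1$ \cite{Vizing}.

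To deduce Theorem~\ref{thm:old} for all $\Delta\ge 2^{50}$, note that
\begin{equation}\label{eq:size}
401\ell^4\le75\cdot2^{\ell/2}\le75\sqrt\Delta .
\end{equation}
The first inequality holds for $\ell=50$, and persists because $(1+1/\ell)^4<\sqrt2$. This settles the edge case. The total case needs a bound on the ordinary total chromatic number, which is unavoidable since $\chi''\le\chi''_\Sigma$. Hind's elementary bound $\chi''\le\chi'+2\lceil\sqrt{\chi}\,\rceil$ \cite{Hind} gives $\chi''\le\Delta+3\sqrt\Delta$, and hence $\chi''_\Sigma\le\Delta+78\sqrt\Delta$.

The proof in \cite{P17} starts from the much deeper theorem of Molloy and Reed \cite{MR} that $\chi''\le\Delta+10^{26}$ for large $\Delta$. Using it in place of Hind's bound gives the following.

\begin{corollary}
As $\Delta\to\infty$, we have $\chi''_\Sigma(G)\le\Delta+O(\log^4\Delta)$ for all graphs, and $\chi'_\Sigma(G)\le\Delta+O(\log^4\Delta)$ for all graphs without isolated edges.
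\end{corollary}

\paragraph{The idea.}
Kalkowski's method (see \cite{KKP1,KKP2}) confines the sum at each processed vertex to a two-element set, so that the edges at that vertex can still be altered later. Przyby{\l}o runs this method on a sparse subgraph. We do too, but we replace the two-element set by a translate of $\{0,1,2,4,\dots,2^{\ell-2}\}$, and we give one to every vertex from the start. By binary expansion, $O(\ell^2)$ edges then give a vertex more possible sums than all its neighbours can block.

This removes most of the machinery of \cite{P17}. We need no congruence conditions, no special vertex order, no separate treatment of the last two vertices of each component, and no comparison of the sums in different degree ranges. The two random subgraphs of \cite{P17}, each obtained from the Chernoff bound and the Local Lemma, are replaced by repeated halving along Euler tours, a standard device in edge colouring \cite{Gabow}. We keep the final greedy recolouring at vertices of small degree from \cite{P17}. The need to prepare in advance the edges that are isolated among those vertices goes back to Hatami \cite{Hatami}.

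\section{Reserved colours and a sparse subgraph}

Fix $G$, $\Delta$ and $\ell$ as in Theorem~\ref{thm:new}. Call a vertex \emph{big} if its degree in $G$ exceeds $\Delta/4$, and \emph{small} otherwise. For sets of integers, write $X\pm Y=\{x\pm y:x\in X,\ y\in Y\}$.

\paragraph{The colours.}
Let
\[
A=\{0,1,2,4,\dots,2^{\ell-2}\},\qquad D=A-A .
\]
Then $|A|=\ell$ and $\Delta/8<2^{\ell-2}\le\Delta/4$, so $|D|\le\ell^2$ and $0\in D\subseteq[-\Delta/4,\Delta/4]$. Moreover,
\begin{equation}\label{eq:binary}
\text{every integer in $[0,\ell^2\Delta]$ is a sum of exactly $9\ell^2$ terms from $A$.}
\end{equation}
Indeed, take as many copies of $2^{\ell-2}$ as fit (at most $8\ell^2$), write the remainder in binary, and pad with zeros.

Choose a set $B$ of $400\ell^2$ integers in $(\Delta/4,3\Delta/4]$ such that the sets $b+D$, for $b\in B$, are pairwise disjoint. This can be done greedily: each choice rules out at most $|D-D|\le\ell^4$ integers, and $400\ell^6\le\ell^8/4\le\Delta/4$ by \eqref{eq:size}. The set of \emph{reserved} colours is $R=B+D$. Thus
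\[
B\subseteq R\subseteq\{1,\dots,\Delta\},\qquad |R|\le400\ell^4 .
\]

\paragraph{The subgraph.}
We recall two standard facts.

\begin{lemma}\label{lem:euler}
Every graph has an orientation in which each vertex $v$ has outdegree at least $\lfloor d(v)/2\rfloor$. Its edges can also be partitioned into two spanning subgraphs whose degrees differ by at most $2$ at each vertex.
\end{lemma}

\begin{proof}
Join a new vertex $z$ to all vertices of odd degree. Take an Euler tour of each component, starting at $z$ in the component of $z$. Orient the edges along the tours, and assign them alternately to the two subgraphs. Then delete $z$.
\end{proof}

Choose $m\le\ell$ with $80\ell^2\le\Delta/2^m<160\ell^2$. Put $G_0=G$, and for $i=1,\dots,m$ use Lemma~\ref{lem:euler} to split $G_{i-1}$ into $F_i$ and $G_i$. Put $H=G_m$. The \emph{layers} $F_1,\dots,F_m,H$ partition the edges of $G$.

Both $d_{F_i}(v)$ and $d_{G_i}(v)$ are within $1$ of $d_{G_{i-1}}(v)/2$, and so, by induction, within $2$ of $d_G(v)/2^i$. In particular,
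\begin{equation}\label{eq:degrees}
\Delta(F_i)\le\Delta/2^i+2,\qquad \Delta(H)\le160\ell^2+1,
\end{equation}
and $d_H(v)\ge20\ell^2-2$ for every big vertex $v$. Orient $H$ by Lemma~\ref{lem:euler}. Then every big vertex has outdegree at least $9\ell^2$.

Each edge of $H$ is adjacent to at most $320\ell^2$ others in $H$. We can therefore colour the edges of $H$ properly from $B$, greedily. Call a proper edge or total colouring of $G$ \emph{prepared} if the edges of $H$ have colours in $B$ and nothing else has a reserved colour.

\section{The main lemma}

\begin{lemma}\label{lem:main}
Take a prepared edge or total colouring of $G$, with sums $s_0$. The edges of $H$ can be recoloured from $R$ so that the colouring is still proper, and every conflict $xy$ has two small ends and satisfies $s_0(x)-s_0(y)\in D$.
\end{lemma}

\begin{proof}
Each vertex $u$ carries a \emph{window} $t(u)+A$, which will always contain its current sum $s(u)$. Initially $t(u)=s_0(u)$. Call an edge $xy$ of $G$ \emph{safe} if its ends have disjoint windows, that is, if $t(x)-t(y)\notin D$. A safe edge is not a conflict. So it suffices to make all edges at big vertices safe, while keeping safe edges safe.

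Process the big vertices once each, in any order. At the turn of $v$, take $p=9\ell^2$ edges $vu_1,\dots,vu_p$ of $H$ directed away from $v$. For $a_1,\dots,a_p\in A$ to be chosen, change the colour of each $vu_i$ so that the sum at $u_i$ becomes $t(u_i)+a_i$. The old and new sums at $u_i$ both lie in its window, so the colour changes by an element of $D$. The new sum at $v$ is
\[
s(v)=\sigma+a_1+\dots+a_p,
\]
where $\sigma$ does not depend on the $a_i$. By \eqref{eq:binary}, it can take at least $\ell^2\Delta+1$ values. The sets $t(u)+D$, for $u\in N_G(v)$, contain at most $\ell^2\Delta$ integers in all. Choose the $a_i$ so that $s(v)$ avoids them, and reset $t(v)=s(v)$. Now every edge at $v$ is safe. No other window has moved, so safe edges remain safe.

Each edge of $H$ is changed at most once, at the turn of its tail. If its initial colour was $b\in B$, its final colour thus lies in $b+D$. These sets are pairwise disjoint and consist of reserved colours, so the colouring is still proper.
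\end{proof}

\section{Proof of Theorem~\ref{thm:new}}

\subsection*{(a) Total colourings}

Take a proper total colouring of $G$ using the first $\chi''(G)$ unreserved colours, and recolour the edges of $H$ properly from $B$. The result is prepared, and its colours are at most $\chi''(G)+400\ell^4$. Apply Lemma~\ref{lem:main}.

If a conflict $xy$ remains, then $x$ is small, and we recolour the vertex $x$. Each neighbour $w$ of $x$ forbids at most three colours: that of $w$, that of $xw$, and the one giving $s(x)=s(w)$. Since $3d_G(x)<\Delta$, some colour in $\{1,\dots,\Delta\}$ is allowed. It removes the conflict and creates no new one. Repeat until no conflict is left. \qed

\subsection*{(b) Edge colourings}

Give the layers $F_i$ pairwise disjoint palettes of $\Delta(F_i)+\ell^2+2$ colours each, using the smallest unreserved colours, and give $H$ the palette $B$. Colour each layer properly from its palette, using Vizing's theorem for the $F_i$. The result is prepared. By \eqref{eq:degrees}, no palette contains a colour larger than
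\[
|R|+\sum_{i=1}^m\Bigl(\frac{\Delta}{2^i}+\ell^2+4\Bigr)
\le400\ell^4+\Delta+\ell(\ell^2+4)\le\Delta+401\ell^4 .
\]

Call an edge \emph{lonely} if it is an isolated edge of the subgraph induced by the small vertices. We first arrange that
\begin{equation}\label{eq:lonely}
s(x)-s(y)\notin D\quad\text{for every lonely edge }xy .
\end{equation}
Let $xy$ be lonely. It is not isolated in $G$, so we may assume that $x$ lies on another edge. Choose such an edge $xw$, with $w\ne y$, in the latest possible layer of the sequence $F_1,\dots,F_m,H$. More than $\ell^2$ colours in the palette of $xw$ are absent from its adjacent edges:
\begin{itemize}
\item If $xw$ lies in $H$, at most $320\ell^2$ of the $400\ell^2$ colours are blocked.
\item If $xw$ lies in $F_i$, then $G_i$ has no edge at $x$ except possibly $xy$. Hence $d_{F_i}(x)\le d_{G_i}(x)+2\le3$, and at most $(\Delta(F_i)-1)+2$ colours are blocked.
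\end{itemize}
Giving these colours to $xw$ produces distinct values of $s(x)-s(y)$. Since $|D|\le\ell^2$, we can choose one with $s(x)-s(y)\notin D$. The colouring stays prepared. As $w$ is big and the lonely edges form a matching, the sums at the ends of the other lonely edges do not change. Treating the lonely edges in turn gives \eqref{eq:lonely}.

Now apply Lemma~\ref{lem:main}. Any remaining conflict has two small ends and, by \eqref{eq:lonely}, is not lonely. It is therefore adjacent to another edge $e$ with two small ends, and we recolour $e$. Each edge $f$ adjacent to $e$ has exactly one end on $e$, so it forbids at most two colours: its own, and the one making $f$ a conflict. There are fewer than $\Delta/2$ such edges, so some colour in $\{1,\dots,\Delta\}$ is allowed. With this colour, no edge adjacent to $e$ is a conflict. For every other edge, including $e$, the difference between the sums at its ends is unchanged. We have thus removed a conflict and created none. Repeat until no conflict is left. \qed

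\end{document}
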